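\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\CO}{\mathcal O}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CM}{\mathcal M}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\tC}{\widetilde C}
\newcommand{\oP}{\overline P}
\newcommand{\oQ}{\overline Q}
\newcommand{\oJ}{\overline J}
\newcommand{\ot}{\otimes}
\newcommand{\sPic}{\mathcal{P}ic}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\N}{\mathrm N}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
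\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Duality of compactified Pryms]{Duality of compactified Pryms for covers of arbitrary degree and for reducible curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compactify the Prym stack and its dual for an \'etale cover of any degree of integral curves with planar singularities, and prove that a Cohen--Macaulay Poincar\'e sheaf identifies their derived categories. Ramification is allowed, provided that one unramified point remains above each singular point of the base. For \'etale double covers we prove autoduality for all reduced curves with planar singularities and all generic stability conditions. In degree at least four, we show that the condition on the ramification cannot be removed for compactifications of Mumford type.
\end{abstract}

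\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

By a theorem of Mukai \cite{Mu}, the Poincar\'e bundle identifies the derived categories of two dual abelian varieties. A finite cover $\tC\to C$ of smooth curves gives such a pair: its Prym variety, and the quotient of the Jacobian of $\tC$ by that of $C$. We study this duality when both curves become singular.

For compactified Jacobians of curves with planar singularities, duality is due to Arinkin \cite{Ar} for integral curves and to Melo--Rapagnetta--Viviani \cite{MRV2} for reduced ones. For Pryms over a \emph{smooth} base curve, it is due to Franco--Hanson--Ruano \cite{FHR} and Groechenig--Shen \cite{GS}; see also Larsen \cite{La}. Over a singular base curve, Yu \cite{Yu} proved autoduality for \emph{\'etale double} covers of \emph{integral} curves, using the compactification of Laza--Sacc\`a--Voisin \cite{LSV}.

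We extend Yu's theorem in two directions. For integral curves we allow any degree, and also ramification. For \'etale double covers we allow all reduced curves.

\subsection{Main results}
We work with base schemes of finite type over an algebraically closed field $k$ of characteristic $0$. A \emph{curve} is connected, reduced and projective, with planar singularities. Families are flat and projective. A \emph{rank one sheaf} on a family $D\to B$, or on an open part of it, is a $B$-flat coherent sheaf whose fibers are torsion-free of rank one on every component. We write $\CM(D)$ for the stack of these sheaves and $\sPic(D)$ for the open substack of line bundles.

A \emph{cover} is a finite flat morphism $\pi\colon\tC\to C$ of degree $n\ge2$ between families of curves over $B$. Put $g=p_a(\tC_b)-p_a(C_b)$. Wherever $\pi_*F$ is locally free, put $\Nm F=\det\pi_*F\ot(\det\pi_*\CO)^{-1}$. The Prym stack and its dual are
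\[
P=\{(L,\tau): L\in\sPic(\tC),\ \tau\colon\Nm L\cong\CO_C\},\qquad Q=[\sPic(\tC)/\sPic(C)].
\]
The Deligne pairing descends to the \emph{Poincar\'e bundle} on $P\times_BQ$.

Let $S\subset C$ be the non-smooth locus of $C\to B$, with its Fitting scheme structure.

\begin{defn}
A \emph{marking} is a closed subscheme $\Sigma$ of the \'etale locus of $\pi$ that maps isomorphically onto $S$. For a marked cover, let $U\subset\CM(\tC)$ be the open substack of sheaves invertible along $\Sigma$, and set
\begin{align*}
\oP&=\{(F,\tau): F\text{ a rank one sheaf on }\tC\setminus\Sigma,\ \ \tau\colon\Nm F\cong\CO\text{ on }C\setminus S\},\\
\oQ&=[U/\sPic(C)].
\end{align*}
\end{defn}

Every \'etale cover has a marking \'etale locally on $B$. Every cover of a smooth curve has the empty marking.

We call a coherent sheaf on a fiber product \emph{admissible} if it is flat over each factor, with maximal Cohen--Macaulay fibers.

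\begin{thm}\label{thmA}
Let $\pi\colon\tC\to C$ be a marked cover of any degree over $B$, and assume that the geometric fibers of $\tC$ are integral.
\begin{enumerate}
\item The stacks $\oP$ and $\oQ$ are Deligne--Mumford, proper and flat over $B$, with local complete intersection fibers of dimension $g$. They contain $P$ and $Q$ as fiberwise dense open substacks.
\item The Poincar\'e bundle extends to an admissible sheaf $\CG$ on $\oP\times_B\oQ$, compatibly with base change.
\item The Fourier--Mukai functor $\Phi_\CG\colon D^b(\oP)\to D^b(\oQ)$ is an equivalence.
\end{enumerate}
\end{thm}

Now let $\pi$ be an \'etale double cover of possibly reducible curves, with involution $\iota$. A \emph{Hermitian sheaf} is a rank one sheaf $F$ on $\tC$ with an isomorphism $F\cong\iota^*F^\vee$ equal to its transpose. Such sheaves describe the unitary Hitchin fibers of Laumon--Ng\^o \cite{LN}. We will see that, for every marking, both $\oP$ and $\oQ$ are the stack of Hermitian sheaves. So we call this stack $\oP$ and need no marking.

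Let $\theta\in\Pic(\tC)_\BQ$ satisfy $\iota^*\theta=-\theta$. For a coherent sheaf $E$ on a geometric fiber, with one-dimensional cycle $[E]$, put
\[
d_\theta(E)=\chi(E)+\tfrac12\deg_{[E]}\omega_{\tC}-\deg_{[E]}\theta .
\]
Call $E$ \emph{semistable} if $d_\theta(E)=0$ and $d_\theta(E')\le0$ for all $E'\subset E$. Let $\oP^\theta\subset\oP$ be the semistable locus. We say that $\theta$ is \emph{generic} if $2\deg_\Gamma\theta\notin\BZ$ for every subcurve $\Gamma\ne\iota\Gamma$ of a geometric fiber. Generic parameters exist \'etale locally on $B$.

\begin{thm}\label{thmB}
Let $\pi$ be an \'etale double cover of arbitrary curves over $B$, and let $\theta,\theta'$ be generic.
\begin{enumerate}
\item The stack $\oP^\theta$ is Deligne--Mumford, proper and flat over $B$, with local complete intersection fibers of dimension $g$.
\item The Poincar\'e bundle extends to an admissible sheaf $\CG$ on $\oP\times_B\oP$, compatibly with base change.
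\item The functor $\Phi_\CG\colon D^b(\oP^\theta)\to D^b(\oP^{\theta'})$ is an equivalence.
\end{enumerate}
\end{thm}

Each of these theorems contains Yu's equivalence as a direct summand (Remark~\ref{rmk:Yu}). One would like Theorem~\ref{thmA} for all covers, marked or not. This fails if the compactifications are required to be Mumford models in codimension one; we recall that notion in Section~\ref{sec:sharp}.

\begin{thm}\label{thmC}
For each $n\ge4$ there are a degree $n$ cover of integral curves over a smooth base $B$, a smooth divisor $B_0\subset B$ at whose generic point the Prym variety has semiabelian reduction, and a point $b_0\in B_0$, with the following property. Over no \'etale neighborhood of $b_0$ do the Prym variety and its dual have compactifications that are Mumford models along $B_0$ and carry an admissible extension of the Poincar\'e bundle.
\end{thm}

\begin{rmk}
For $n\ge3$ the construction uses the marking. We do not claim that $\oP$ has a projective coarse space, or that it is the closure of the Prym variety in the compactified Jacobian. We do not settle covers of degree $2$ or $3$ that have no marking, and we treat reducible curves only for \'etale double covers.
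\end{rmk}

\subsection{Applications}
The modular form of autoduality \cite[Theorem~0.3]{Yu} also extends. Let $\oQ^d\subset\oQ$ be the open and closed locus of sheaves of degree $d$ modulo $n$.

\begin{cor}\label{cor}
In the setting of Theorem~\ref{thmA}, $\oP$ is a $\mu_n$-gerbe over a proper algebraic space $\oP_{\mathrm{rig}}$. The sheaf $\CG$ defines an open immersion of $\oP_{\mathrm{rig}}$ into the moduli space of simple sheaves on $\oQ^0/B$.
\end{cor}

\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects facts on covers and on Arinkin's sheaf. Section~\ref{sec:comp} constructs the compactifications, and Section~\ref{sec:sheaf} the Poincar\'e sheaf. The definition of $\oQ$ was suggested by the map $G\mapsto G\ot\iota^*G^\vee$ of \cite{LSV,Yu}.

Section~\ref{sec:equiv} proves the equivalences. As in \cite{Ar}, we bound the support of a convolution and then apply purity. For double covers the bound comes from Arinkin's argument with the Severi inequality. That argument fails for $n\ge3$, because a node of $C$ occurs in codimension one but creates a torus of dimension $n-1$ in the Prym variety. Instead, we link $\oQ$ by two torsors to the compactified Jacobian of a partial normalization of $\tC$, and import the bound from there. Sections~\ref{sec:moduli} and~\ref{sec:sharp} prove Corollary~\ref{cor} and Theorem~\ref{thmC}.

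\section{Preliminaries}\label{sec:prelim}

After extending $k$, we assume that it is uncountable.

\subsection{The universal marked cover}

\begin{lem}\label{lem:versal}
The algebraic stack of marked covers is smooth, and covers of smooth curves are dense in it.
\end{lem}

\begin{proof}
Since $S$ is finite over $B$, markings form an algebraic space \'etale over $B$, so we may ignore them. A cover has no nontrivial local deformations outside a finite set, and its infinitesimal automorphisms form a coherent sheaf on a curve. Hence its deformation functor is smooth over the product of those of its formal germs over the points $c\in C$. It suffices to show that each germ is unobstructed and smoothable.

If $c$ is smooth, the germ consists of plane curve germs $h_i=0$, each with a function. These data deform freely, and $h_i=t$ is a smoothing.

Let $c$ be singular, with ring $A=k[[x,y]]/(f)$. Let $A_i=k[[u,v]]/(h_i)$ be the rings at the points above $c$, and lift $A\to A_i$ to $\phi_i\colon k[[x,y]]\to k[[u,v]]$. A flat local homomorphism to a complete intersection has complete intersection fiber \cite{Av}, so $H^{-2}(L_{A_i/A}\ot k)=0$. Thus $H^{-1}(L_A\ot k)=kf$ injects into $H^{-1}(L_{A_i}\ot k)\subset kh_i$. This means that $\phi_i(f)$ is a unit multiple of $h_i$, and the same then holds in every deformation. So the deformations are given by arbitrary lifts of $f$ and the $\phi_i$. Replacing $f$ by $f-t$ smooths both curves.
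\end{proof}

Call a marked cover \emph{versal} if $B$ is smooth over this stack. The locus $B^\circ\subset B$ where both curves are smooth is then dense. \'Etale locally, every marked cover is pulled back from a versal one. In the setting of Theorem~\ref{thmB} we add to the data line bundles defining $\theta$ and $\theta'$. Their deformations are unobstructed, so a versal base is then smooth over the stack of curves $C$.

We will often use the following observation. In a flat family with Cohen--Macaulay fibers over a versal base, an open set that is fiberwise dense and contains the fibers over $B^\circ$ has complement of codimension at least two. Hence every maximal Cohen--Macaulay sheaf is the direct image of its restriction to this open set.

\subsection{Abel maps and lattices}
Our curves are Gorenstein. So the dual of a rank one sheaf is a rank one sheaf, its formation commutes with base change, and $F^{\vee\vee}=F$. A \emph{presentation} of $F$ is an isomorphism $F\cong I_Z\ot L$, with $Z$ finite flat over the base and $L$ invertible.

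\begin{lem}\label{lem:pres}
Let $F$ be a rank one sheaf on an open part of a family of curves over an Artin local $k$-algebra $R$ with residue field $k$.
\begin{enumerate}
\item If $R=k$, then $F$ has a presentation with $Z$ contained in the conductor subscheme.
\item Every presentation of $F$ over a quotient of $R$ lifts to $R$.
\end{enumerate}
\end{lem}

\begin{proof}
A presentation is given by germs $F_p\to\CO_p$, injective on the closed fiber, at a finite set of points containing the non-invertible locus. Such germs lift because $F^\vee$ commutes with base change. For (1), identify $F_p^\vee$ with a module between $\CO_p$ and its normalization, and dualize.
\end{proof}

Let $D\to B$ be a family of curves. Its Hilbert schemes $D^{[m]}$ are flat over $B$ with local complete intersection fibers, and the subschemes of the smooth locus are dense in each fiber \cite{AIK,MRV1}. By Lemma~\ref{lem:pres}, the \emph{Abel map}
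\[
\coprod_m D^{[m]}\times_B\sPic(D)\to\CM(D),\qquad (Z,L)\mapsto I_Z\ot L,
\]
is smooth and surjective. Hence $\CM(D)$ is flat with local complete intersection fibers, and $\sPic(D)$ is fiberwise dense in it.

In valuative criteria, $R$ denotes a complete discrete valuation ring with uniformizer $t$, fraction field $K$ and algebraically closed residue field.

\begin{lem}\label{lem:lattice}
Let $D$ be a fiberwise dense open part of a family of curves over $R$. The extensions of a rank one sheaf $F_K$ on $D_K$ to a rank one sheaf on $D$ correspond bijectively to the choices of a lattice in $F_K$ at each generic point of the closed fiber.
\end{lem}

\begin{proof}
The local rings at these points are discrete valuation rings with uniformizer $t$. Given lattices, let $F$ be the sheaf of sections of $F_K$ lying in them. Embed $F_K$ in the generic fiber of a line bundle on $D$. After scaling by a power of $t$, this embeds $F$ in the line bundle, so $F$ is coherent. It is $R$-flat, and $F/tF$ injects into its generic stalks. Conversely, if $F$ is any rank one extension, a section of $F$ that is generically divisible by $t$ is divisible by $t$. So $F$ is recovered from its lattices.
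\end{proof}

\subsection{Arinkin's sheaf}
Write $\lambda$ for the determinant of cohomology. If one of the rank one sheaves $E,G$ is invertible, put
\begin{equation}\label{eq:pairing}
\langle E,G\rangle=\lambda(E\ot G)\ot\lambda(E)^{-1}\ot\lambda(G)^{-1}\ot\lambda(\CO).
\end{equation}
On line bundles this is the Deligne pairing \cite{De}. It is symmetric and bimultiplicative, and $\langle L,\pi^*M\rangle=\langle\Nm L,M\rangle$. For a relative Cartier divisor $Z$ we have $\langle\CO(Z),G\rangle=\N_Z(G)$, the norm of $G|_Z$ to the base.

\begin{thm}[{Arinkin \cite[Theorems A and C, and Remark (2) after Theorem C]{Ar}}]\label{thm:Ar}
For a family $D$ of integral curves, \eqref{eq:pairing} extends to an admissible sheaf $\CP_D$ on the square of the relative compactified Jacobian $\oJ_D$. It induces an autoequivalence. In particular, for a single curve,
\[
\Ext^*_{\oJ_D}\bigl(\CP_D(E,-),\CP_D(E',-)\bigr)=0\qquad\text{if }E\not\cong E'.
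\]
\end{thm}

This is stated in degree zero, and passes to other degrees by twisting with a line bundle. We need the first assertion for all curves and all rank one sheaves. For simple sheaves it is proved in \cite{MRV2}.

\begin{prop}\label{prop:PD}
For every family of curves $D$, \eqref{eq:pairing} extends to an admissible sheaf $\CP_D$ on $\CM(D)\times_B\CM(D)$, compatibly with base change. For a varying line bundle $L$,
\begin{equation}\label{eq:square}
\CP_D(E\ot L,G)\cong\CP_D(E,G)\ot\langle L,G\rangle.
\end{equation}
\end{prop}

\begin{proof}
It suffices to work over the stack of all curves, so let $B$ be smooth over it. Define $\CP_D$ as the direct image of the Deligne pairing from $\sPic(D)\times_B\sPic(D)$. It extends \eqref{eq:pairing}, and \eqref{eq:square} follows by flat base change. Up to a line bundle, the pullback of $\CP_D$ by two Abel maps comes from the sheaf
\[
\CR=j_*\N_Z(\CO(Z'))\quad\text{on }D^{[l]}\times_BD^{[m]},
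\]
where $j$ is the inclusion of the locus of pairs of Cartier divisors. So we must show that $\CR$ is admissible at a given point $(Z,Z')$ over $b\in B$. This depends only on the formal neighborhood of $Z\cup Z'$ in the family $D$.

By finite determinacy and Bertini's theorem, some integral plane curve contains the formal germs of $D_b$ along $Z\cup Z'$. It deforms to a family $D'$ over $\widehat\CO_{B,b}$ with the same deformed germs, because there are no local-to-global obstructions. The pullback of Arinkin's sheaf for $D'$ by the Abel maps is admissible, hence Cohen--Macaulay. Near our point it agrees with $\CR$, up to a line bundle, outside codimension two. It therefore does so everywhere near that point.
\end{proof}

\section{Compactified Pryms and their duals}\label{sec:comp}

\subsection{Notation and setup}
Fix a marked cover. Let $V$ be the \'etale locus of $\pi$ with $\pi^{-1}(S)\setminus\Sigma$ removed. It is an open neighborhood of $\Sigma$, and $V\setminus\Sigma$ is smooth over $B$. Thus every sheaf in $U$ is invertible on $V$.

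Splitting off the diagonal gives $\tC\times_CV=V\sqcup V'$, with projections
\[
\alpha\colon V'\to\tC\setminus\Sigma,\qquad\beta\colon V'\to V.
\]
The map $\alpha$ is \'etale and is an isomorphism over $\pi^{-1}(S)\setminus\Sigma$. The map $\beta$ is finite flat of degree $n-1$.

For $(F,\tau)\in\oP(T)$, the trivialization $\tau$ identifies $F^\vee$ on $V\setminus\Sigma$ with
\[
\textstyle\bigwedge^{n-1}(\beta_*\alpha^*F)\ot(\det\beta_*\CO)^{-1}.
\]
The latter sheaf is defined on all of $V$. Gluing gives a coherent extension $F^\sharp$ of $F^\vee$ to $\tC_T$, which is functorial and commutes with base change.

Suppose that $F$ is invertible along $\pi^{-1}(S)\setminus\Sigma$. Then $F^\sharp$ is invertible on $V$. Its dual is the unique extension of $F$, invertible along $\Sigma$, for which $\tau$ extends to a trivialization on $C$. We call it the \emph{canonical extension}. In particular, $P$ is the open locus in $\oP$ where $F$ is invertible.

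\begin{lem}
The diagonal of $\oP$ is representable, quasi-affine and of finite type.
\end{lem}

\begin{proof}
Let $x=(F,\tau)$ and $x'=(F',\tau')$ be $T$-points. Consider the functor sending $T'\to T$ to
\[
\Hom\bigl(((F^\sharp)^\vee\ot F'^\sharp)_{T'},\CO_{\tC_{T'}}\bigr).
\]
It is an affine $T$-scheme of finite type, since $\tC_T$ is flat and projective. Restriction to $\tC\setminus\Sigma$ embeds it in the functor of homomorphisms $\phi\colon F\to F'$. The image contains every isomorphism $x\to x'$, since such an isomorphism induces $F'^\sharp\cong F^\sharp$.

The condition $\tau'\circ\Nm\phi=\tau$ is closed, as one sees by clearing poles along a relatively ample divisor containing $S$. It makes $\phi$ invertible off $\pi^{-1}(S)$. Invertibility along the finite $T$-scheme $\pi^{-1}(S)\setminus\Sigma$ is an open condition. So $\Isom(x,x')$ is a locally closed subscheme.
\end{proof}

\subsection{A smooth chart}
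Let $H$ be the scheme of pairs of subschemes $Z_1\subset V'$ and $Z_2\subset\pi^{-1}(C\setminus S)$, finite flat over the base, such that $Z_1\sqcup Z_2\to\tC$ is a closed immersion. Write $Z$ for its image. The map $H\to\coprod_m\tC^{[m]}$ is \'etale.

Let $W$ classify a point of $H$, a line bundle $L$ on $\tC$, and a trivialization of $\Nm(I_{Z_2}\ot L)$ on $C$. The norm $\sPic(\tC)\to\sPic(C)$ is surjective, and it is smooth because the trace is split surjective. So $W\to H$ is a $P$-torsor, and in particular is smooth.

On the smooth family $V\setminus\Sigma$, the sheaf $\beta_*\CO_{Z_1}$ has a Fitting divisor $\beta_*Z_1$. It is a relative Cartier divisor, closed in $\tC\setminus\Sigma$. Over $C\setminus S$, the line bundles $\Nm\CO(\beta_*Z_1)$ and $(\Nm I_{\alpha(Z_1)})^{-1}$ are both defined by the Fitting divisor of the direct image of $\CO_{Z_1}$. Hence
\begin{equation}\label{eq:chart}
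F=I_Z\ot L\ot\CO(\beta_*Z_1)
\end{equation}
has trivialized norm. This defines a morphism $W\to\oP$.

\begin{prop}\label{prop:chart}
The morphism $W\to\oP$ is smooth and surjective. The stacks $\oP$ and $\oQ$ are algebraic and flat over $B$, with local complete intersection fibers of dimension $g$. The substacks $P$ and $Q$ are fiberwise dense.
\end{prop}

\begin{proof}
Suppose we are given $(F,\tau)\in\oP$, a point of $H$, and a presentation $F\cong I_Z\ot L'$ on $\tC\setminus\Sigma$. Then $\tau$ trivializes the norm of $I_{Z_2}\ot L'(-\beta_*Z_1)$ off $S$. The canonical extension of this sheaf gives a lift of $(F,\tau)$ to $W$, and every lift arises in this way.

Since $H$ is \'etale over the Hilbert scheme, Lemma~\ref{lem:pres}(2) gives smoothness. Lemma~\ref{lem:pres}(1) gives surjectivity, with $Z$ of bounded length and $Z_1$ supported over $S$. The remaining assertions follow from those for the Hilbert scheme and for $\CM(\tC)$.
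\end{proof}

\subsection{Properness for integral curves}

\begin{proof}[Proof of Theorem~\ref{thmA}(1)]
Here $P$ is of finite type, and subschemes $Z$ of bounded length suffice to cover $\oP$. So $\oP$ is of finite type.

Let $(F_K,\tau)\in\oP(K)$. By Lemma~\ref{lem:lattice}, the extension of $F_K$ is unique up to a power of $t$. Scaling it by $t$ changes the order of $\tau$ along the closed fiber of $C$ by $n$. After a finite extension of $R$, there is therefore exactly one lattice for which this order is zero. For that lattice, $\tau$ extends to a trivialization on the regular scheme $(C\setminus S)_R$. Thus $\oP$ is proper. Its diagonal is proper and quasi-affine, hence finite.

The stack $\oQ$ is covered by the sheaves of degrees $0,\dots,n-1$, so it is of finite type. Let $G_K\in U(K)$. Extend it to a rank one sheaf, and choose a presentation $I_Z\ot L$ over $R$. Let $Z'$ be the union of the connected components of $Z$ that meet $\Sigma$. Then $Z'\subset V$, the map $\pi$ embeds $Z'$ in $C$, and $Z'_K$ is Cartier. Near $\Sigma$, the sheaf $G_K\ot\pi^*\CO(\pi(Z'_K))$ agrees with $L_K$. So it has an extension lying in $U(R)$.

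For separatedness, let $G,G'\in U(R)$ and let $G_K\ot\pi^*L_K\cong G'_K$ be an isomorphism. Exactly one lattice in $L_K$ makes it an isomorphism at the generic point of the closed fiber. Let $L$ be the corresponding extension. By Lemma~\ref{lem:lattice} we have $\pi^*L\cong G^{-1}\ot G'$ on $V$, so $L$ is invertible along $S$, hence everywhere. The same lemma now gives $G\ot\pi^*L\cong G'$.

Finally, the stabilizer of a point of $\oQ$ is a proper subgroup of $\Pic^0(C_b)$. Its image in the Jacobian of the normalization is killed by $\pi^*$, so is finite. The stabilizer is thus also affine, hence finite. In characteristic $0$, both stacks are therefore Deligne--Mumford.
\end{proof}

\subsection{\'Etale double covers}
Let $\pi$ be an \'etale double cover. Off $S$, a trivialization of $\Nm F$ is an invariant trivialization of $F\ot\iota^*F$, that is, a Hermitian structure. Extending $F$ across $\Sigma$ by $\iota^*F^\vee$ identifies $\oP$ with the stack of Hermitian sheaves.

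Let $U'\supset U$ be the open substack of sheaves that are invertible at some point of each fiber of $\pi$. As in \cite{LSV}, there is a morphism
\[
f\colon U'\to\oP,\qquad G\mapsto G\ot\iota^*G^\vee .
\]
Splitting the cover locally, we see that the local lifts to $U$ of a point of $\oP(T)$ form a $\mathbb G_m$-gerbe on $C_T$. This gerbe is trivial \'etale locally on $T$: it is trivial on geometric fibers by Tsen's theorem, and its sections are unobstructed. So $f|_U$ is a $\sPic(C)$-torsor, and $f$ identifies $\oQ$ with $\oP$.

\begin{proof}[Proof of Theorem~\ref{thmB}(1)]
Our stability condition is given by a polarization in the sense of Esteves \cite{Es}. So semistability is open, semistable sheaves are bounded, and a semistable sheaf over $K$ has a semistable extension over $R$. The forgetful map $\oP\to\CM(\tC)$ is affine and of finite type. It remains to check the valuative criteria; the diagonal is then proper and affine, hence finite.

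The function $d_\theta$ is additive on coherent sheaves on $\tC_R$ killed by a power of $t$. The semistable ones among them are therefore closed under kernels, cokernels and extensions. For a pure sheaf $E$ on the closed fiber, Serre duality gives
\begin{equation}\label{eq:ddual}
d_\theta(\iota^*E^\vee)=-d_\theta(E).
\end{equation}

\medskip\noindent\textbf{Step 1.}
Sums and intersections of semistable extensions $F,F'$ of a sheaf $F_K$ are semistable extensions. Indeed, choose $m$ with $t^mF\subset F'\subset t^{-m}F$. The images of $F$ and $F'$ in $t^{-m}F/t^{m+1}F$ are semistable subsheaves of a semistable sheaf. So are their sum and intersection, and hence the cokernels of $t$ on these are semistable. These cokernels are the closed fibers of $F+F'$ and $F\cap F'$.

\medskip\noindent\textbf{Step 2.}
Let $F_K$ be Hermitian and semistable, with a semistable extension $F$. For an integer-valued function $a$ on the components of the closed fiber, let $F(a)$ be the extension whose lattice at the component $v$ is $t^{a_v}F$. The Hermitian structure makes $F^*=\iota^*F^\vee$ another extension of $F_K$, which is semistable by \eqref{eq:ddual}. We have $F(a)^*=F^*(-\iota a)$.

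Write $F^*=F(a)$. From $F^{**}=F$ we get $\iota a=a$. After a quadratic extension of $R$, the function $a$ is even. Then $F(a/2)^*=F(a/2)$, so $F(a/2)$ is Hermitian. Since $\min_i\max(i,a_v-i)=a_v/2$, Step~1 and Lemma~\ref{lem:lattice} show that
\[
F(a/2)=\sum_{|i|\le\max|a_v|}\bigl(t^iF\cap t^{-i}F^*\bigr),
\]
and that this extension is semistable.

\medskip\noindent\textbf{Step 3.}
Suppose that $F$ and $F(a)$ are both Hermitian and semistable, with $a\neq0$. Then $\iota a=-a$, so $m=\min a_v$ is negative. The subcurve $\Gamma$ on which $a_v=m$ therefore differs from $\iota\Gamma$. The inclusion $t^{-m}F(a)\subset F$ induces a map of semistable sheaves on the closed fiber, whose image $E$ has cycle $[\Gamma]$. Hence $d_\theta(E)=0$, so $2\deg_\Gamma\theta\in\BZ$. This contradicts genericity.
\end{proof}

\begin{rmk}\label{rmk:inert}
If $\iota$ preserves every component of $\tC_b$, then $\oP^\theta_b=\oP_b$. Indeed, any subsheaf $E$ of a Hermitian sheaf then injects into $\iota^*E^\vee$ with cokernel of finite length, and \eqref{eq:ddual} gives $d_\theta(E)\le0$.
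\end{rmk}

\section{The Poincar\'e sheaf and its properties}\label{sec:sheaf}

\subsection{Construction}
Over a versal base, let $\CG$ be the direct image of the Poincar\'e bundle under $P\times_BQ\hookrightarrow\oP\times_B\oQ$. This commutes with smooth base change, so it defines a sheaf over the stack of marked covers. We obtain $\CG$ over any base by pullback. For \'etale double covers the definition does not involve the marking. The next proposition proves part (2) of Theorems~\ref{thmA} and~\ref{thmB}.

\begin{prop}
The sheaf $\CG$ is admissible. Its pullback to $W\times_BU$ is
\begin{equation}\label{eq:G}
\CP_{\tC}(I_Z\ot L,G)\ot\N_{Z_1}(\beta^*G).
\end{equation}
\end{prop}

\begin{proof}
We may take $B$ versal. The second factor is a line bundle, because $G$ is invertible on $V$. The sheaf $\CP_{\tC}(I_Z,G)$ on $H\times_BU$ is admissible, by Proposition~\ref{prop:PD} and the smoothness of the Abel map. Since $W\to H$ is smooth, \eqref{eq:square} shows that \eqref{eq:G} is admissible, hence maximal Cohen--Macaulay.

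Consider the open set where $G$ is invertible and $Z$ lies in the smooth locus of $\tC$. There, \eqref{eq:chart} is a line bundle on all of $\tC$, and
\[
\langle F,G\rangle=\langle I_Z\ot L,G\rangle\ot\N_{\beta_*Z_1}(G)=\langle I_Z\ot L,G\rangle\ot\N_{Z_1}(\beta^*G).
\]
The complement has codimension at least two. Both \eqref{eq:G} and the pullback of $\CG$ are direct images from this open set, so they agree.
\end{proof}

\subsection{Theorem of the square}
The following identities hold on the locus of line bundles, and so extend over a versal base. They then hold over any base by pullback.

The pullback of $\CG$ to $P\times_BU$ is $\langle L,G\rangle$. For \'etale double covers the same is true on $P\times_BU'$. By this and \eqref{eq:G}, the sheaf $\CG$ is invertible on $P\times_B\oQ$ and on $\oP\times_BQ$. For varying $p\in P$, $q\in Q$, $x\in\oP$ and $y\in\oQ$, we have
\begin{equation}\label{eq:squareG}
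\CG(px,y)\cong\CG(p,y)\ot\CG(x,y),\qquad\CG(x,qy)\cong\CG(x,q)\ot\CG(x,y).
\end{equation}
For a $k$-point $x$ we write $\CG_x=\CG(x,-)$.

\subsection{Partial normalization}
Consider a single marked cover of integral curves over $k$. Let $\nu\colon D\to\tC$ be the normalization at the points of $\Sigma$ only. Pullback $r=\nu^*\colon U\to\CM(D)$ is a torsor under the connected commutative affine group $A=\ker(\Pic\tC\to\Pic D)$. For related comparisons of Poincar\'e sheaves on nodal curves, see \cite{FHHO}.

\begin{lem}\label{lem:norm}
For $x=(F,\tau)\in\oP(k)$, the sheaf $F$ extends from $\tC\setminus\Sigma$ to a rank one sheaf $\overline F$ of degree zero on $D$ such that $\CG_x|_U\cong r^*\CP_D(\overline F,-)$.
\end{lem}

\begin{proof}
We first show that $\CP_{\tC}\cong(r\times r)^*\CP_D$ on $U\times U$. Both sides are maximal Cohen--Macaulay. So it suffices to compare them where $E$ or $G$ is invertible, since the complement has codimension at least two. By \eqref{eq:pairing}, their ratio there is the determinant of cohomology of
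\[
(E\ot G-E-G+\CO)\ot(\nu_*\CO_D/\CO_{\tC}).
\]
Filtering the last factor by skyscraper sheaves at points of $\Sigma$ shows that this ratio is trivial.

Now lift $x$ to $W$ with $Z_1$ supported over $S$. For $z\in Z_1$, let $\ell_z$ be its length, and choose $p_z\in D$ above $\beta(z)\in\Sigma$. Then
\[
\N_{Z_1}(\beta^*G)\cong\bigotimes_z(G|_{\beta(z)})^{\ell_z}\cong\bigl\langle\CO(\textstyle\sum\ell_zp_z),\nu^*G\bigr\rangle.
\]
By \eqref{eq:G} and \eqref{eq:square} we may take $\overline F=\nu^*(I_Z\ot L)(\sum\ell_zp_z)$. Its degree is $\deg(I_{Z_2}\ot L)=0$.
\end{proof}

\section{Equivalence of the derived categories}\label{sec:equiv}

Let $(X,Y)$ be $(\oP,\oQ)$ in the setting of Theorem~\ref{thmA}, and $(\oP^\theta,\oP^{\theta'})$ in that of Theorem~\ref{thmB}. Until the last step we assume that $B$ is versal.

Grothendieck duality holds for proper flat morphisms of Deligne--Mumford stacks in characteristic $0$, and commutes with base change. For Gorenstein fibers of dimension $g$, the dualizing complex is a line bundle shifted by $g$, which is the bundle of top forms on the smooth locus; see \cite[Theorem~3.1, Corollary~3.2]{HP} and \cite{Ni}. As $P$ and $Q$ are group stacks, the dualizing sheaves of $X$ and $Y$ are pulled back from $B$ outside codimension two, hence everywhere. We shrink $B$ to trivialize them.

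The projections $p_i$ from $X\times_BY$ are Gorenstein and $\CG$ is admissible. So $\CG^\vee$ is admissible, its formation commutes with base change, and $R\sHom(\CG,p_i^*-)=\CG^\vee\ot p_i^*-$. The same holds with $\CG$ and $\CG^\vee$ exchanged. Hence the functor $\Phi'$ with kernel $\CG^\vee[g]$ is both left and right adjoint to $\Phi=\Phi_\CG$, also after any base change. The kernel of $\Phi'\Phi$ is
\[
\Psi=Rp_{12*}(p_{13}^*\CG\ot^Lp_{23}^*\CG^\vee)[g]\in D^b(X\times_BX).
\]
Let $\CZ$ be its support. By base change and Serre duality,
\begin{equation}\label{eq:supp}
(x,x')\in\CZ_b\iff\Ext^*_{Y_b}(\CG_x,\CG_{x'})\ne0.
\end{equation}

For $b\in B^\circ$, the Picard stacks of the two curves are self-dual, and $\Nm$ is dual to $\pi^*$. So $P_b$ and $Q_b$ are dual commutative group stacks, each a product of an abelian variety, a finite group, and the classifying stack of a finite group. Mukai's theorem for such stacks \cite[Appendix~A]{CZ} says that $\Phi_b$ is an equivalence and $\Psi_b\cong\Delta_*\CO$.

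\begin{prop}[Dimension bound]\label{prop:bound}
The part of $\CZ$ lying over $B\setminus B^\circ$ has codimension greater than $g$ in $X\times_BX$.
\end{prop}

\subsection{The dimension bound in arbitrary degree}

\begin{proof}[Proof of Proposition~\ref{prop:bound} in the setting of Theorem~\ref{thmA}]
It suffices to show that $\CZ_b\to X_b$ has finite fibers. We work over a point $b$ and drop it from the notation. Let $x=(F,\tau)$ and $x'=(F',\tau')$ satisfy $(x,x')\in\CZ$. By \eqref{eq:supp}, the bounded below complex $\CE=R\sHom(\CG_x,\CG_{x'})$ has nonzero cohomology on some $\oQ^d$.

\medskip\noindent\textbf{Step 1.}
We have $\oQ^d=[U^d/J_C]$, where $J_C=\Pic^0C$ and $U^d\subset\oJ^d_{\tC}$ is the open subscheme of sheaves invertible along $\Sigma$. The terms of the descent spectral sequence are computed by
\[
R\Gamma(J_C^m\times U^d,\CE)=R\Gamma(J_C^m,\CO)\ot R\Gamma(U^d,\CE).
\]
Therefore $R\Gamma(U^d,\CE)\ne0$.

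\medskip\noindent\textbf{Step 2.}
By Lemma~\ref{lem:norm}, $\CE|_{U^d}=r^*\CE_D$, where
\[
\CE_D=R\sHom\bigl(\CP_D(\overline F,-),\CP_D(\overline F{}',-)\bigr).
\]
Since $r$ is affine, $R\Gamma(\oJ_D^d,\CE_D\ot r_*\CO)\neq0$.

The regular representation of $A$ is a filtered union of finite iterated extensions of characters. A character of $A$ has the form $u\mapsto\prod u(p)^{m_p}$, where $u$ is a unit of $D$ along $\nu^{-1}(\Sigma)$, the point $p$ runs through $\nu^{-1}(\Sigma)$, and $\sum m_p=0$. Accordingly, $r_*\CO$ is a filtered union of iterated extensions of line bundles $\langle\CO(\sum m_pp),-\rangle$. The twist of $\CE_D$ by one of these has nonzero cohomology. By \eqref{eq:square} and Theorem~\ref{thm:Ar},
\[
\overline F\cong\overline F{}'\bigl(\textstyle\sum m_pp\bigr).
\]
Hence $F\cong F'$ on $\tC\setminus\Sigma$.

\medskip\noindent\textbf{Step 3.}
Under this isomorphism, $\tau$ and $\tau'$ differ by a unit on $C\setminus S$. Constants can be absorbed by scaling $F$, and units modulo constants form a finitely generated group. So for fixed $x$ there are only countably many $x'$. They form a closed set, which must be finite.
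\end{proof}

\subsection{The dimension bound for double covers}

\begin{proof}[Proof of Proposition~\ref{prop:bound} in the setting of Theorem~\ref{thmB}]
Let $\delta>0$ be the sum of the $\delta$-invariants of the singularities of $C_b$. In a versal family, the locus with a given value of $\delta$ has codimension at least $\delta$ \cite{DH}. So it suffices to show that $\CZ_b$ has codimension greater than $g-\delta$ in $X_b^2$.

Let $s$ be the number of components of $C_b$ with reducible preimage. Let $J$ be the group of line bundles of multidegree zero on $\tC_b$. It acts on $X_b$ and $Y_b$ through $f$. Let $J^\nu$ be the Jacobian of the normalization of $\tC_b$. If $g_v$ are the geometric genera of the components of $C_b$, the image of the map $J\to J^\nu$ induced by $1-\iota^*$ has dimension
\[
\textstyle\sum_v(g_v-1)+s=g-\delta+s.
\]

\medskip\noindent\textbf{Step 1.}
Let $\ell_x$ be the line bundle on $J$ obtained by pulling back $\CG_x$. Suppose that $(x,x')\in\CZ_b$. Let $\mathsf H$ be a nonzero cohomology group of $\CG_x\ot^L\CG_{x'}^\vee$; it is finite dimensional. The map $(M,y)\mapsto(M,My)$ is an automorphism of $J\times Y_b$ over $J$. So \eqref{eq:squareG} gives
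\[
\mathsf H\ot\CO_J\cong\mathsf H\ot\ell_x\ot\ell_{x'}^{-1}.
\]
Taking determinants, we see that $\ell_x\ot\ell_{x'}^{-1}$ is torsion in $\Pic J$.

For arbitrary $x,x'$, put $T=\{M\in J:(Mx,x')\in\CZ_b\}$. We have $\ell_{Mx}=\ell_x\ot\langle f(M),-\rangle$. The last factor is pulled back from $J^\nu$, where it corresponds to the image of $f(M)$ under the principal polarization. The kernel of $\Pic J^\nu\to\Pic J$ is countable, being a quotient of the character group of $\ker(J\to J^\nu)$. Hence $T$ lies in countably many fibers of $1-\iota^*\colon J\to J^\nu$. So $T$ has codimension at least $g-\delta+s$ in $J$.

The map $J\times X_b^2\to X_b^2$, $(M,x,x')\mapsto(Mx,x')$, is smooth and surjective. The sets $T$ are the fibers of the preimage of $\CZ_b$ under the projection to $X_b^2$. So $\CZ_b$ has codimension at least $g-\delta+s$. This settles the case $s>0$.

\medskip\noindent\textbf{Step 2.}
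Let $s=0$. By Remark~\ref{rmk:inert}, $X_b=Y_b=\oP_b$. We claim that $\CZ_b\cap P_b^2$ lies in the diagonal. Then $T$ has codimension at least $g>g-\delta$ over the dense open set $P_b^2$, and the bound of Step~1 becomes strict.

Step~1 already shows that $\CZ$ has codimension at least $g$. So $\Psi$ is a sheaf, by Lemma~\ref{lem:purity} below. If $(x,x')\in\CZ_b\cap P_b^2$ and $L=x'x^{-1}$, it follows that $H^g(Y_b,\CG_L^{-1})\ne0$. Thus $\CG_L$ has a nonzero section. The group $P_b$ has finitely many components, so $\CG_L$ is numerically trivial. On each irreducible component, the section therefore vanishes either identically or nowhere. As $Y_b$ is reduced, $\CG_L$ is trivial on some connected component.

For a suitable line bundle $G_0$, the Abel--Prym map
\[
\tC_b\to Y_b,\qquad p\mapsto f(I_p\ot G_0),
\]
lands in that component. It pulls $\CG_L$ back to the line bundle $p\mapsto\langle L,I_p\ot G_0\rangle$, which is isomorphic to $L^{-1}$. So $L$ is trivial and $x\cong x'$.
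\end{proof}

\subsection{Proof of the equivalence}
Local statements on stacks are read on \'etale charts.

\begin{lem}\label{lem:purity}
If $\CZ$ has codimension at least $g$, then $\Psi$ is a sheaf, and it has depth at least $c-g$ at every point of codimension $c$.
\end{lem}

\begin{proof}
Since $\CG$ and $\CG^\vee$ are flat over $Y$, the complex $p_{13}^*\CG\ot^Lp_{23}^*\CG^\vee$ is a $Y$-flat sheaf. Its fibers are exterior products of maximal Cohen--Macaulay sheaves, so it is maximal Cohen--Macaulay. If $z\in X\times_BX$ has codimension $c$, the local cohomology of this sheaf along $p_{12}^{-1}(z)$ vanishes in degrees below $c$. Hence $H^i_z(\Psi)=0$ for $i<c-g$.

On the other hand, $\Psi$ lies in degrees $\le0$, since $Y$ has relative dimension $g$. Let $\mathcal H^i(\Psi)$ be its lowest nonzero cohomology sheaf, and let $z$ be an associated point of it. Then $H^i_z(\Psi)\ne0$, so $i\ge c-g\ge0$.
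\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA}(3) and~\ref{thmB}(3)]
By Proposition~\ref{prop:bound} and Lemma~\ref{lem:purity}, $\Psi$ is a sheaf. Its associated points have codimension $g$, so they lie over $B^\circ$. Evaluation and the trace give a map $L\Delta^*\Psi\to\CO_X$, and hence a map
\[
\epsilon\colon\Psi\to\Delta_*\CO_X.
\]

\medskip\noindent\textbf{Step 1.}
We show that $\epsilon$ is surjective at $(x,x)$ when $x\in X_b$ is a line bundle. Here $\Aut(x)=\mu_n$, and the fiber of $\epsilon$ is a $\mu_n$-equivariant map
\[
\bigoplus_{d\in\BZ/n}H^g(Y_b^d,\CO)\to\CO(\mu_n),\qquad Y^d=Y\cap\oQ^d.
\]
The summand indexed by $d$ has weight $d$. The composite with evaluation at $1$ is the trace. Each $Y_b^d$ is nonempty by properness, so the trace is nonzero on each summand. The image therefore contains every character of $\mu_n$.

\medskip\noindent\textbf{Step 2.}
We show that $\epsilon$ is an isomorphism. On a fiber over $B^\circ$, it is a surjection between isomorphic coherent sheaves. So it is an isomorphism over $B^\circ$, and hence injective everywhere. The sheaf $\Delta_*\CO_X$ is Cohen--Macaulay of codimension $g$. By Lemma~\ref{lem:purity} and the depth lemma, the associated points of the cokernel have codimension at most $g+1$. But by Step~1 the cokernel is supported on $\Delta(X\setminus P)$, which has codimension at least $g+2$. So the cokernel is zero.

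Thus $\Phi'\Phi\cong\mathrm{id}$. As $\Phi'$ is adjoint to $\Phi$, the functor $\Phi$ is fully faithful. Both facts persist after any base change.

\medskip\noindent\textbf{Step 3.}
We prove essential surjectivity by adapting Bridgeland's argument \cite{Br}. The two adjoints of $\Phi$ agree. So every $M\in D^b(Y)$ splits as $\Phi\Phi'M\oplus M_0$, where $\Phi'M_0=0$ and $M_0$ is orthogonal on both sides to the image of $\Phi$. The summand $M_0$ vanishes over $B^\circ$. Hence every coherent sheaf without $\CO_B$-torsion lies in the image.

Let $y$ be a $k$-point of $Y$, and let $u\colon Y_1\to Y$ be an affine \'etale chart through it. The morphism $u$ is affine, so $u_*\CO\to y_*k$ is surjective. Some coherent subsheaf of $u_*\CO$ already surjects onto $y_*k$, and it has no $\CO_B$-torsion. By orthogonality, $(y_*k)_0=0$. So every $y_*k$ lies in the image. Every nonzero object of $D^b(Y)$ has a nonzero map to a shift of some $y_*k$. Hence $\ker\Phi'=0$, and $\Phi$ is an equivalence.

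\medskip\noindent\textbf{Step 4.}
Both functors commute with direct image from a closed fiber. So $\ker\Phi'_b=0$, and $\Phi_b$ is an equivalence for every $b$. After an arbitrary base change, $\Phi$ is thus fully faithful and its image contains all $y_*k$. As in Step~3, it is an equivalence. Finally, invertibility of the adjunction maps can be checked \'etale locally on the base, where every family is pulled back from a versal one.
\end{proof}

\section{Applications}\label{sec:moduli}

\begin{proof}[Proof of Corollary~\ref{cor}]
An automorphism of $(F,\tau)\in\oP(k)$ is a rational function on an integral curve. It has finite order, so it is a constant, and it has norm $1$. Hence $\oP$ is a $\mu_n$-gerbe over a proper algebraic space $\oP_{\mathrm{rig}}$.

The group $\mu_n$ acts on $\CG$ with weight $d$ over $\oQ^d$. So $\Phi$ restricts to an equivalence $D^b(\oP_{\mathrm{rig}})\to D^b(\oQ^0)$, compatible with base change. In particular, the sheaves $\CG_x|_{\oQ^0}$ are simple.

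Let $E$ be a $T$-flat sheaf on $\oQ^0_T$. The locus in $T$ where the derived fiber of $\Phi^{-1}E$ is a skyscraper sheaf of length one is open. Over this locus $\Phi^{-1}E$ is a flat family of such sheaves, hence a line bundle on the graph of a unique morphism to $\oP_{\mathrm{rig}}$. This says precisely that the classifying map is an open immersion.
\end{proof}

\begin{rmk}\label{rmk:Yu}
For an \'etale double cover of integral curves, $\oP=\oQ$ is a $\mu_2$-gerbe with two components. The weight of $\CG$ in each variable is a locally constant function of the other variable, and it vanishes exactly on the neutral component, as one checks over $B^\circ$. So $\Phi$ splits into four equivalences, exchanging components and weights. The one for the neutral component and weight zero is the autoequivalence of the compactified Prym variety in \cite[Theorem~0.2]{Yu}.
\end{rmk}

\section{Covers without a marking}\label{sec:sharp}

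\subsection{Mumford models}
We refer to \cite{FC,AN} for this construction. Let $A$ be an abelian variety over $K$ whose N\'eron model has connected semiabelian closed fiber. In the Raynaud uniformization, the valuation identifies the period lattice with the cocharacter lattice $N$ of the torus. The dual variety has the same property, with the dual lattice $M$.

A \emph{Mumford model} of $A$ is the compactification of the N\'eron model attached to an $N$-periodic decomposition of $N_{\mathbb R}$ into polytopes with vertex set $N$. We do not require it to be projective. Along its closed fiber it is locally smooth over the toric $R$-schemes $U_\sigma$ of the cells $\sigma$. Its components before dividing by the periods are indexed by the vertices. A compactification over $B$ is a Mumford model \emph{along} a divisor if it becomes one over the completed strict henselization at the generic point of the divisor.

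On a product $U_\sigma\times_RU_{\sigma'}$ of charts for $A$ and its dual, the reflexive extension of the Poincar\'e bundle corresponds locally to the divisorial sheaf with coefficient $v\cdot w$ along the component indexed by vertices $v\in\sigma$ and $w\in\sigma'$. This is the usual description of the Poincar\'e biextension by the monodromy pairing; the overall sign plays no role.

\begin{lem}\label{lem:edges}
Suppose that the Poincar\'e bundle extends to an admissible sheaf on a product of Mumford models. Let $\mathsf E\subset N$ and $\mathsf E'\subset M$ be the sets of edge vectors of the two decompositions.
\begin{enumerate}
\item We have $|e\cdot e'|\le1$ for all $e\in\mathsf E$ and $e'\in\mathsf E'$.
\item If a line is an intersection of hyperplanes $e^\perp$ with $e\in\mathsf E$, its primitive vectors lie in $\mathsf E'$. The same holds with $\mathsf E$ and $\mathsf E'$ exchanged.
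\end{enumerate}
\end{lem}

\begin{proof}
Both assertions follow if no hyperplane $e\cdot w=c$, with $e\in\mathsf E$ and $c\in\BZ$, cuts a cell $\sigma'$ of the second decomposition. Edge vectors are primitive, so after a translation we may assume $c=0$.

An admissible extension is the reflexive one. Take $\sigma=[0,e]$, and push the corresponding divisorial sheaf forward to $U_{\sigma'}$. Its summand of weight zero for the first torus is the divisorial sheaf with coefficient $\min(0,e\cdot w)$ at each vertex $w$. This summand is flat, hence invertible. So it is given by an affine function $\ell$ on $\sigma'$.

Pull back along a ramified arc in $U_{\sigma'}$ whose valuation is any rational point $w\in\sigma'$. By admissibility the pulled back sheaf is again divisorial, with coefficients $0$ and $e\cdot w$ when $t$ has valuation one. Comparing weight zero parts gives $\ell(w)=\min(0,e\cdot w)$. So this function is affine on $\sigma'$, which therefore lies on one side of the hyperplane.
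\end{proof}

\begin{lem}\label{lem:An}
Let $n\ge4$, $N=\{x\in\BZ^n:\sum x_i=0\}$ and $M=\BZ^n/\BZ(1,\dots,1)$. No nonempty $S_n$-invariant sets $\mathsf E,\mathsf E'$ of nonzero vectors satisfy both conclusions of Lemma~\ref{lem:edges}.
\end{lem}

\begin{proof}
A transposition changes $e\cdot e'$ by $\pm(e_i-e_j)(e'_i-e'_j)$. By (1), any two coordinates of a vector $e\in\mathsf E$ therefore differ by at most $2$. Their sum is zero, so $e$ has $m\ge1$ coordinates equal to $1$, $m$ equal to $-1$, and the others equal to $0$.

Let $w=(1,1,0,\dots,0)$. The permutations of $e$ beginning with $(1,-1)$ or $(-1,1)$ span $w^\perp$. By (2), $w\in\mathsf E'$. Then (1) forces $m=1$ for every $e\in\mathsf E$. So $\mathsf E$ is the set of roots, and (2) gives $(1,0,\dots,0)\in\mathsf E'$.

The equations $x_1+x_3=x_1+x_4=0$ and $x_i=0$ for $i\ge5$ now come from $\mathsf E'$. They cut out the line through $(1,1,-1,-1,0,\dots,0)$. By (2) this vector lies in $\mathsf E$, although it is not a root.
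\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}
Let $C_t$ be a one-parameter smoothing, with regular total space, of an integral curve $C_0$ with one node. Let $\mathcal L$ be a sufficiently ample line bundle. Consider the covers
\[
y^n+a_1y^{n-1}+\dots+a_n=0,\qquad a_i\in H^0(C_t,\mathcal L^i).
\]
Let $b_0$ be the cover $y^n=a$ of $C_0$, where $a$ is general among the sections vanishing at the node. It is integral. Above the node it has the form $uv=y^n-u-v=0$, which is planar. Let $B$ be a small neighborhood of $b_0$ in the space of all $(t,a_1,\dots,a_n)$, and let $B_0=\{t=0\}$.

At the generic point of $B_0$, the curve $\tC$ is integral with $n$ nodes, and the monodromy pairing of its Jacobian is the standard one on $\BZ^n$. The norm is the sum map on periods and on cocharacters. On abelian parts it has connected kernel, since the normalized cover has no nontrivial \'etale subcover. So the N\'eron model of the Prym variety has connected semiabelian fiber, with lattice $N=\ker(\BZ^n\to\BZ)$.

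Evaluating the $a_i$ at the node gives a smooth map $B_0\to\mathbb A^n$ sending $b_0$ to $0$. So on every \'etale neighborhood of $b_0$, the monodromy along $B_0$ permutes the $n$ nodes by the full group $S_n$. It does not exchange their branches, which come from $C_0$. Mumford models defined over such a neighborhood are therefore given by $S_n$-invariant decompositions. By Lemmas~\ref{lem:edges} and~\ref{lem:An}, they carry no admissible extension of the Poincar\'e bundle. \qed

\begin{thebibliography}{99}
\raggedright

\bibitem{AN} V.~Alexeev and I.~Nakamura, \emph{On Mumford's construction of degenerating abelian varieties}, Tohoku Math. J. 51 (1999).

\bibitem{AIK} A.~Altman, A.~Iarrobino and S.~Kleiman, \emph{Irreducibility of the compactified Jacobian}, in Real and complex singularities (Oslo, 1976), 1977.

\bibitem{Ar} D.~Arinkin, \emph{Autoduality of compactified Jacobians for curves with plane singularities}, J. Algebraic Geom. 22 (2013).

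\bibitem{Av} L.~Avramov, \emph{Flat morphisms of complete intersections}, Soviet Math. Dokl. 16 (1975).

\bibitem{Br} T.~Bridgeland, \emph{Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull. London Math. Soc. 31 (1999).

\bibitem{CZ} T.-H.~Chen and X.~Zhu, \emph{Geometric Langlands in prime characteristic}, Compos. Math. 153 (2017).

\bibitem{De} P.~Deligne, \emph{Le d\'eterminant de la cohomologie}, Contemp. Math. 67 (1987).

\bibitem{DH} S.~Diaz and J.~Harris, \emph{Ideals associated to deformations of singular plane curves}, Trans. Amer. Math. Soc. 309 (1988).

\bibitem{Es} E.~Esteves, \emph{Compactifying the relative Jacobian over families of reduced curves}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem{FC} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem{FHHO} E.~Franco, R.~Hanson, J.~Horn and A.~Oliveira, \emph{Fourier--Mukai transforms and normalisation of nodal curves}, arXiv:2405.11860.

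\bibitem{FHR} E.~Franco, R.~Hanson and J.~Ruano, \emph{Fourier--Mukai transform for fine compactified Prym varieties}, arXiv:2206.12349.

\bibitem{GS} M.~Groechenig and S.~Shen, \emph{Complex K-theory of moduli spaces of Higgs bundles}, preprint, 2022.

\bibitem{HP} J.~Hall and K.~Priver, \emph{A generalized Bondal--Orlov full faithfulness criterion for Deligne--Mumford stacks}, arXiv:2405.06229.

\bibitem{La} A.~Larsen, \emph{Fourier duality on compactified Prym fibrations}, arXiv:2609.31604.

\bibitem{LN} G.~Laumon and B.~C.~Ng\^o, \emph{Le lemme fondamental pour les groupes unitaires}, Ann. of Math. 168 (2008).

\bibitem{LSV} R.~Laza, G.~Sacc\`a and C.~Voisin, \emph{A hyper-K\"ahler compactification of the intermediate Jacobian fibration associated with a cubic 4-fold}, Acta Math. 218 (2017).

\bibitem{MRV1} M.~Melo, A.~Rapagnetta and F.~Viviani, \emph{Fine compactified Jacobians of reduced curves}, Trans. Amer. Math. Soc. 369 (2017).

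\bibitem{MRV2} M.~Melo, A.~Rapagnetta and F.~Viviani, \emph{Fourier--Mukai and autoduality for compactified Jacobians, II}, Geom. Topol. 23 (2019).

\bibitem{Mu} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981).

\bibitem{Ni} F.~Nironi, \emph{Grothendieck duality for Deligne--Mumford stacks}, arXiv:0811.1955.

\bibitem{Yu} H.~Yu, \emph{Autoduality of compactified Pryms for \'etale double covers of curves with planar singularities}, arXiv:2605.29432.

\end{thebibliography}
\end{document}
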